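\documentclass[10pt,a4paper,runningheads]{llncs}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\avv}{\curvearrowright}
\newcommand{\dpush}{\delta_{\text{push}}}
\newcommand{\dflush}{\delta_{\text{flush}}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\St}{\operatorname{State}}
\newcommand{\Lab}{\operatorname{Lab}}
\newcommand{\Meet}{\operatorname{Meet}}
\newcommand{\Less}{\operatorname{Less}}
\newcommand{\Chain}{\operatorname{Chain}}
\newcommand{\First}{\operatorname{First}}
\newcommand{\Open}{\operatorname{Open}}

\begin{document}

\title{A Short Proof of the Logic Characterization\\ of Floyd Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Logic Characterization of Floyd Languages}
\institute{}
\maketitle

\begin{abstract}
Lonati, Mandrioli and Pradella proved that Floyd languages, also known as
operator precedence languages, are the languages definable in monadic second
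order logic (MSO) with a chain relation. We give a short, self-contained and
constructive proof. A formula is translated directly into a deterministic
automaton, and a nondeterministic automaton into a formula with one clause for
each of its two transition functions. Determinization and Boolean closure,
on which the original proof relies, are obtained as corollaries.
\end{abstract}

\section{Introduction}

Floyd languages (FL) originate in a method for parsing arithmetic expressions
and programs~\cite{Floyd63}: a matrix of precedence relations between letters
dictates every action of a shift-reduce parser, and so fixes the syntax tree of
the input. They properly include the visibly pushdown languages~\cite{AM09} and
share their main closure properties~\cite{CM12}. Lonati, Mandrioli and Pradella
introduced Floyd automata (FA) to recognize them~\cite{LMP10}. They then
extended B\"uchi's theorem~\cite{Buchi60} to this family: FA have the same power
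as MSO with one extra binary relation, which links the two letters surrounding a
reduced substring~\cite{LMP12}.

Both halves of their proof take some work. The translation of formulae builds
automata for the atoms and invokes closure properties of FA, with
determinization behind the case of negation. The translation of automata starts
from a deterministic FA and describes its computations by three families of set
variables and eleven axioms, which are verified in two inductions on the
structure of the input. The journal version~\cite{LMPP15} follows the same plan
for a variant of the automata.

Later research offers other routes. Mandrioli, Pradella and Crespi
Reghizzi~\cite{MPC23} obtain formulae from grammars by means of regular control
languages. Henzinger, Kebis, Mazzocchi and Sara\c{c}~\cite{HKMS23} characterize
FL by a congruence of finite index, and Pradella~\cite{Pradella26} by automata
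running on syntax trees. The last result could be combined with the MSO theorem
for trees~\cite{TW68,Doner70}; besides these two results, one would need
translations in both directions between the logic of a string and that of its
tree.

The proof in this paper uses no earlier result on automata, grammars or trees.
It rests on one observation: the pairs \emph{(position on top of the stack,
position of the input head)} met during parsing are exactly the pairs of
positions that are adjacent or in the chain relation, and each is met once. It
follows that a computation is just a labeling of these pairs by states, which a
formula can guess and check. It also follows that a FA can bracket its input so
as to display the chain relation, and evaluate a formula on the bracketed word
as it goes.

Several ingredients are classical, and we reprove them only for completeness.
Lemma~\ref{lem:parse} is a form of the correctness of Floyd's parser.
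Lemma~\ref{lem:summary} is the usual product and powerset argument for
MSO~\cite{TW68,Doner70,Shelah75}, in algebraic form (see~\cite{Boj20}, and
\cite{CKL18} for finite algebras on well-matched words). Restarting an
evaluation when a stack segment is opened, and merging it when the segment is
closed, is familiar from determinization~\cite{AM09,LMP10}; the closest
construction to ours is the simulation of tree automata in~\cite{Pradella26}.
The uniqueness property behind Lemma~\ref{lem:code} is known from temporal logic
for FL~\cite{CMP22}, and storing the label of an edge at one of its ends is a
standard device for sparse graphs~\cite{Courcelle03}. Our contribution is the
choice of the two encodings, which lets these ingredients prove the whole
theorem.

Section~\ref{sec:prel} recalls automata and chains. Section~\ref{sec:logic}
presents the logic and the two translations. Section~\ref{sec:concl} draws some
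consequences.

\section{Preliminaries}\label{sec:prel}

The definitions are those of~\cite{LMP12}. Let $\Sigma$ be a finite alphabet,
$\epsilon$ the empty string, and $\#\notin\Sigma$ a delimiter.

\begin{definition}
An \emph{operator precedence alphabet} is a pair $(\Sigma,M)$, where $M$ is a
partial map from $(\Sigma\cup\{\#\})^2$ to $\{\lessdot,\doteq,\gtrdot\}$. We
write $a\circ b$ for $M_{a,b}=\circ$. For $a\in\Sigma$, the entry $M_{\#,a}$ is
$\lessdot$ or undefined, and $M_{a,\#}$ is $\gtrdot$ or undefined.
\end{definition}

The entry $M_{\#,\#}$ plays no role and we leave it undefined. We do not need
the assumption, made in~\cite{LMP12}, that $\doteq$ has no cycles.

\begin{definition}
A \emph{Floyd automaton} is a tuple
$\mathcal A=\langle\Sigma,M,Q,I,F,\delta\rangle$, where $Q$ is a finite set of
states, $I,F\subseteq Q$ are the initial and the final ones, and $\delta$
consists of two maps
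\[
\dpush:Q\times\Sigma\to 2^Q,\qquad \dflush:Q\times Q\to 2^Q .
\]
It is \emph{deterministic} if $I$ and all values of these maps are singletons.
\end{definition}

The automaton has a stack of cells. Each cell holds a symbol and a state, and
may be marked. On input $s\in\Sigma^*$ the automaton starts with $s\#$ unread
and a single unmarked cell, holding $\#$ and an initial state. If the top cell
holds $a$ and $q$, and the next input symbol is $b$, the moves are as follows.

\smallskip
\noindent\textbf{(mark)} If $a\lessdot b$, consume $b$ and add a marked cell
holding $b$ and a state in $\dpush(q,b)$.

\smallskip
\noindent\textbf{(push)} If $a\doteq b$, do the same with an unmarked cell.

\smallskip
\noindent\textbf{(flush)} If $a\gtrdot b$, remove the topmost marked cell and
all cells above it. Replace the state $p$ of the exposed cell by a state in
$\dflush(q,p)$. The symbol and the mark of that cell are unchanged, and no input
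is consumed.

\smallskip
The conventions on $\#$ ensure that a flush always finds a marked cell and that
the final $\#$ is never consumed. The string $s$ is \emph{accepted} if some
computation ends with only $\#$ unread and only the bottom cell left, holding a
final state. The accepted strings form $L(\mathcal A)$, and languages of this
form are the \emph{Floyd languages} over $(\Sigma,M)$.

\begin{definition}\label{def:chain}
A \emph{chain} is a string $c_0s_0c_1s_1\cdots c_\ell s_\ell c_{\ell+1}$, with
$\ell\ge1$, $c_0,c_{\ell+1}\in\Sigma\cup\{\#\}$ and
$c_1,\dots,c_\ell\in\Sigma$, such that
$c_0\lessdot c_1\doteq\cdots\doteq c_\ell\gtrdot c_{\ell+1}$ and, recursively,
for each $i$ either $s_i=\epsilon$ or $c_is_ic_{i+1}$ is a chain. A string
$s\in\Sigma^*$ is \emph{compatible} if $s=\epsilon$ or $\#s\#$ is a chain. A
\emph{language over} $(\Sigma,M)$ is a set of compatible strings.
\end{definition}

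The empty string is included because a FA with $I\cap F\neq\emptyset$ accepts
it.

\section{Logic characterization of FL}\label{sec:logic}

The difficulty singled out in~\cite{LMP12} is that a FA can make many flushes
without reading, so that one position corresponds to many moments of a
computation. We begin by showing that a \emph{pair} of positions identifies a
moment.

Let $s=a_1\cdots a_n$ and $a_0=a_{n+1}=\#$. The \emph{positions} are
$0,\dots,n+1$. For positions $x,y$ and a precedence relation $\circ$, we write
$x\circ y$ if $a_x\circ a_y$.

\begin{definition}
For positions $x<y$, we write $x\avv y$ if $a_x\cdots a_y$ is a chain. The pair
$(x,y)$ is an \emph{arc} if $y=x+1$ or $x\avv y$.
\end{definition}

Thus $s$ is compatible iff $(0,n+1)$ is an arc. By Definition~\ref{def:chain},
$x\avv y$ holds iff there are positions $x=x_0<x_1<\dots<x_{\ell+1}=y$, with
$\ell\ge1$, such that
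\begin{equation}\label{eq:chain}
x_0\lessdot x_1\doteq\cdots\doteq x_\ell\gtrdot x_{\ell+1}
\quad\text{and every $(x_i,x_{i+1})$ is an arc.}
\end{equation}

States have no influence on the kind of move to be made. So let us drop them,
record in each cell the position of its symbol, and perform moves for as long as
$M$ prescribes one. We call the result the \emph{parse} of $s$. Every
computation on $s$, of any FA over $(\Sigma,M)$, follows an initial part of it.

The \emph{view} of a configuration is the pair $(x,y)$, where $x$ is the
position on top of the stack and $y$, the \emph{head}, is the first unread
position. The first view is $(0,1)$. A mark or a push leads from $(x,y)$ to
$(y,y+1)$, and a flush leads from $(w,y)$ to some $(x,y)$ with $x<w$. Hence
\begin{equation}\label{eq:order}
\text{views occur by increasing head and, for equal heads, by decreasing top.}
\end{equation}
In particular no view occurs twice.

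\begin{lemma}\label{lem:parse}
A string $s$ is compatible iff its parse reaches the view $(0,n+1)$. In this
case the views of the parse are exactly the arcs, and the views produced by
flushes are exactly the pairs $(x,y)$ with $x\avv y$.
\end{lemma}

\begin{proof}
List the stack from the bottom up, followed by the head. Any two consecutive
entries form an arc. Indeed, this holds initially, and a mark or a push with
head $y$ only adds the pair $(y,y+1)$. Suppose a flush with head $y$ removes
$x_1,\dots,x_\ell$ and exposes $x_0$. Since $x_1$ was added by a mark and
$x_2,\dots,x_\ell$ by pushes, \eqref{eq:chain} holds with $x_{\ell+1}=y$, so
$x_0\avv y$. Thus every view is an arc, and flushes produce only pairs in
$\avv$. In particular, if $(0,n+1)$ is reached then $s$ is compatible.

Conversely, we claim that if $(x,y)$ is an arc, then from a configuration with
view $(x,x+1)$ the parse reaches one with the same stack and head $y$. We use
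induction on $y-x$. There is nothing to prove if $y=x+1$. Otherwise take
$x_0,\dots,x_{\ell+1}$ as in~\eqref{eq:chain} and apply the hypothesis to each
$(x_i,x_{i+1})$ in turn. The parse reaches $(x_0,x_1)$ and marks $x_1$; for
$1\le i<\ell$ it reaches $(x_i,x_{i+1})$ and pushes $x_{i+1}$; finally it
reaches $(x_\ell,y)$ and flushes exactly $x_1,\dots,x_\ell$. This proves the
claim.

If $s$ is compatible, the claim shows that $(0,n+1)$ is reached. All of $s$ is
then consumed, so $(x,x+1)$ is a view for every $x\le n$, and by the claim every
arc is a view. If $x\avv y$ then $y>x+1$, so only a flush can produce the view
$(x,y)$. \qed
\end{proof}

\begin{example}\label{ex:run}
Let $s=\mathtt{d{+}ldr}$, where $\mathtt d$ is a digit and $\mathtt l$,
$\mathtt r$ are a left and a right parenthesis. Assume
$\mathtt d\gtrdot{+}$, ${+}\lessdot\mathtt l$, $\mathtt l\lessdot\mathtt d$,
$\mathtt d\gtrdot\mathtt r$, $\mathtt l\doteq\mathtt r$, and
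$\#\lessdot a\gtrdot\#$ for every letter $a$. The successive views are
\[
(0,1),\ (1,2),\ \underline{(0,2)},\ (2,3),\ (3,4),\ (4,5),\
\underline{(3,5)},\ (5,6),\ \underline{(2,6)},\ \underline{(0,6)}.
\]
The underlined ones are produced by flushes and form the relation $\avv$.
\end{example}

\subsection{Monadic second-order logic with the chain relation}

\begin{definition}
The formulae of MSO$_{\Sigma,M}$ are built from the atoms
\[
a(x)\quad(a\in\Sigma),\qquad x\in X,\qquad x\le y,\qquad x=y+1,\qquad x\avv y
\]
by means of $\neg$, $\lor$, $\exists x$ and $\exists X$. In $\#s\#$, the
variables $x,y$ range over positions, $X$ ranges over sets of positions, and
$a(x)$ means $a_x=a$. For a sentence $\varphi$ we put
$L(\varphi)=\{s\in\Sigma^*\mid \#s\#\models\varphi\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{LMP12}}]\label{thm:main}
Let $L$ be a language over $(\Sigma,M)$. Then $L$ is a Floyd language if and
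only if $L=L(\varphi)$ for some MSO$_{\Sigma,M}$ sentence $\varphi$.
\end{theorem}

The two implications follow from Propositions~\ref{prop:f2a}
and~\ref{prop:a2f} below, whose constructions are effective. The same
propositions give the theorem if one prefers to interpret sentences on
compatible strings only. Some reference to compatibility is unavoidable, since
by Lemma~\ref{lem:parse} a FA accepts only compatible strings.

\subsection{From MSO$_{\Sigma,M}$ to Floyd automata}

\begin{proposition}\label{prop:f2a}
For every MSO$_{\Sigma,M}$ sentence $\varphi$ there is a deterministic FA over
$(\Sigma,M)$ that accepts exactly the compatible strings of $L(\varphi)$.
\end{proposition}

The \emph{bracketed words} over an alphabet form the least set that contains the
letters and is closed under concatenation $uv$ and bracketing $[u]$. The
positions of a bracketed word are its occurrences of letters; brackets do not
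count. For two such positions, let $x\avv y$ mean that some pair of matching
brackets encloses exactly the positions $x,\dots,y-1$. Formulae can now be
evaluated on bracketed words over $\Sigma\cup\{\#\}$. For instance, the string
of Example~\ref{ex:run}, with its delimiters and its relation $\avv$, is
represented by
\[
\Big[\;[\,\#\;\mathtt d\,]\;\big[\,{+}\;[\,\mathtt l\;\mathtt d\,]\;
\mathtt r\,\big]\;\Big]\;\# .
\]
Unlike the usual brackets of a chain, ours include its left context. This is
what makes $\avv$ easy to read off.

A \emph{summary} is a map $h$ from bracketed words to a finite set $H$, equipped
with operations $\alpha\cdot\beta$ and $[\alpha]$, such that
\[
h(uv)=h(u)\cdot h(v),\qquad h([u])=[h(u)].
\]
It \emph{decides} a formula if there is $G\subseteq H$ such that $u$ satisfies
the formula iff $h(u)\in G$.

\begin{lemma}\label{lem:summary}
Every sentence is decided by some summary.
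\end{lemma}

\begin{proof}
As in~\cite{Thomas90}, we first eliminate first-order variables. Let
$\Lab_a(X)$ say that some position in $X$ carries $a$. Let $\Meet(X,Y)$,
$\Less(X,Y)$ and $\Chain(X,Y)$ say that there are $x\in X$ and $y\in Y$ with
$x=y$, $x<y$ and $x\avv y$, respectively. The relations $\le$ and successor are
first-order definable from $<$, and $X$ is a singleton iff
$\Meet(X,X)\land\neg\Less(X,X)$. Replacing positions by singletons, we may
therefore assume that the sentence has only set variables and these four kinds
of atoms.

Let $V$ be its set of variables. We record a valuation by tagging each letter
with the set of variables that contain its position. Subformulae are then
evaluated on bracketed words over $(\Sigma\cup\{\#\})\times2^V$, and we find a
summary for each of them by induction.

\smallskip\noindent\emph{Atoms.}
Let $h(u)$ list the truth values in $u$ of all atoms over $V$, and of two more
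statements for each $X\in V$:
\begin{itemize}
\item $\First(X)$: the first position belongs to $X$;
\item $\Open(X)$: for some $x\in X$, a pair of matching brackets encloses exactly
the positions from $x$ to the last one.
\end{itemize}
In $[u]$ the value of $\Open(X)$ is that of $\Open(X)\lor\First(X)$ in $u$, and
all other values are as in $u$. In $uv$ the values are as follows, where a
subscript indicates the word in which a statement is evaluated:
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
\Lab_a(X) & \Lab_a(X)_u\lor\Lab_a(X)_v,\\
\Meet(X,Y) & \Meet(X,Y)_u\lor\Meet(X,Y)_v,\\
\Less(X,Y) & \Less(X,Y)_u\lor\Less(X,Y)_v\lor(\Meet(X,X)_u\land\Meet(Y,Y)_v),\\
\Chain(X,Y) & \Chain(X,Y)_u\lor\Chain(X,Y)_v\lor(\Open(X)_u\land\First(Y)_v),\\
\First(X) & \First(X)_u,\\
\Open(X) & \Open(X)_v.
\end{array}
\]
The rules for $\Chain$ and $\Open$ hold because every pair of matching brackets
of $uv$ lies within $u$ or within $v$. So $h$ is a summary, and it decides every
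atom.

\smallskip\noindent\emph{Connectives.}
A summary that decides $\psi$ also decides $\neg\psi$. If $h_1,h_2$ decide
$\psi_1,\psi_2$, then $u\mapsto(h_1(u),h_2(u))$, with componentwise operations,
decides $\psi_1\lor\psi_2$.

\smallskip\noindent\emph{Quantifiers.}
Let $h$ decide $\psi$ by means of $G$. Call $u'$ a variant of $u$ if they differ
at most in the occurrences of $X$ in the tags, and put
$h'(u)=\{h(u')\mid u'\text{ is a variant of }u\}$. The variants of $uv$ are the
words $u'v'$, and those of $[u]$ are the words $[u']$, where $u',v'$ are
variants of $u,v$. Hence $h'$ is a summary into $2^H$, with operations
$A\cdot B=\{\alpha\cdot\beta\mid\alpha\in A,\ \beta\in B\}$ and
$[A]=\{[\alpha]\mid\alpha\in A\}$. Moreover, $u$ satisfies $\exists X.\psi$ iff
$h'(u)$ meets $G$.

\smallskip
The truth of the whole sentence does not depend on the tags, so at the end we
take them all empty. \qed
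\end{proof}

\begin{proof}[of Proposition~\ref{prop:f2a}]
We first allow infinitely many states, and let the automaton write down the
bracketed word. A state is a triple $(a,u,t)$, where $a\in\Sigma\cup\{\#\}$, $t$
is a bracketed word, and $u$ is a bracketed word or $\epsilon$. The initial
state is $(\#,\epsilon,\#)$, a state $(a,u,t)$ is final iff
$t\#\models\varphi$, and
\begin{align*}
\dpush\big((a,u,t),\,b\big)&=
  \begin{cases}
  (b,\epsilon,b)&\text{if }a\lessdot b,\\
  (b,ut,b)&\text{otherwise,}
  \end{cases}\\
\dflush\big((a,u,t),\,(a',u',t')\big)&=(a',u',[t'ut]).
\end{align*}
These maps are total, so the automaton follows the whole parse of its input $s$.
By induction on the moves, the state $(a,u,t)$ in the cell of a position $x$ has
two properties:
\begin{enumerate}
\item $a=a_x$, and the letters of $t$ are $a_x\cdots a_{y-1}$, where $y$ is the
next position on the stack, or the head if $x$ is on top;
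\item if $x$ is on top and $x\neq0$, then $ut$ is the concatenation of the third
components of the cells from the topmost marked one up to $x$.
\end{enumerate}
For the second property, notice that $u$ is set when the cell is created, to
$\epsilon$ by a mark and to the word $ut$ of the cell below by a push. Neither
$u$ nor the cells below change while $x$ stays on the stack. The first property
is clearly preserved by marks and pushes, and it is preserved by flushes thanks
to the second.

Now concatenate the third components of all cells, from the bottom up. A mark or
a push appends the consumed letter to this word. A flush that produces the view
$(x,y)$ only adds a pair of brackets around $a_x\cdots a_{y-1}$. By
Lemma~\ref{lem:parse}, if $s$ is compatible the computation ends with a single
cell, whose state $(\#,\epsilon,t)$ is such that $t\#$ and $\#s\#$ have the same
letters and the same relation $\avv$. This state is final iff
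$\#s\#\models\varphi$. By the same lemma, incompatible strings are rejected.

To make the automaton finite, let $h$ decide $\varphi$ by means of $G$, and let
$h(\epsilon)$ be a new element that is neutral for the product. Replace each
state $(a,u,t)$ by $(a,h(u),h(t))$, and perform the concatenations and the
bracketing above with the operations of $H$. Declare $(a,\alpha,\tau)$ final iff
$\tau\cdot h(\#)\in G$. Since $h$ commutes with the operations, the computation
of this deterministic FA is the image of the previous one, and it accepts the
same strings. \qed
\end{proof}

\subsection{From Floyd automata to MSO$_{\Sigma,M}$}

Let $\mathcal A=\langle\Sigma,M,Q,I,F,\delta\rangle$ be a FA, possibly
nondeterministic. We describe a computation by labeling each arc with the state
on top of the stack when that arc is the view. For $x\avv y$ put
\[
w_{xy}=\min\{w>x\mid (w,y)\text{ is an arc}\},\qquad
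z_{xy}=\max\{z<y\mid (x,z)\text{ is an arc}\}.
\]
The two sets contain $y-1$ and $x+1$, respectively. These positions play the
role of the two middle arguments of the predicate Tree of~\cite{LMP12}.

\begin{lemma}\label{lem:run}
A compatible string is accepted by $\mathcal A$ iff there is a map $\rho$ from
its arcs to $Q$ such that
\begin{enumerate}
\item[\rm(R1)] $\rho(0,1)\in I$ and $\rho(0,n+1)\in F$;
\item[\rm(R2)] $\rho(y,y+1)\in\dpush(\rho(x,y),a_y)$ for every arc $(x,y)$ with
$x\lessdot y$ or $x\doteq y$;
\item[\rm(R3)] $\rho(x,y)\in\dflush(\rho(w_{xy},y),\rho(x,z_{xy}))$ whenever
$x\avv y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parse} and~\eqref{eq:order}, every arc occurs exactly once as
a view. Given $\rho$, follow the parse and write $\rho(x,y)$ in the top cell on
reaching the view $(x,y)$. Every accepting computation arises in this way, so it
suffices to see when the result is an accepting computation. Condition (R1) says
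that its first and last states are right, and (R2) says that all marks and
pushes are legal.

The flushes are the moves that produce the views $(x,y)$ with $x\avv y$.
By~\eqref{eq:order}, the view just before such a flush is $(w_{xy},y)$, and the
last earlier view with top $x$ is $(x,z_{xy})$. A cell does not change while it
is covered, so the flush finds $\rho(w_{xy},y)$ on top and $\rho(x,z_{xy})$ in
the exposed cell. Thus (R3) says that all flushes are legal. \qed
\end{proof}

The logic cannot quantify over labelings of arcs directly, but each label can be
stored at one end of its arc.

\begin{lemma}\label{lem:code}
For every map $\rho$ from the arcs of a compatible string to $Q$, there are maps
$f,g$ from positions to $Q$ such that $\rho(x,y)=f(x)$ if $x\gtrdot y$, and
$\rho(x,y)=g(y)$ otherwise.
\end{lemma}

\begin{proof}
Every arc $(x,y)$ is a view. If $x\gtrdot y$, the next move removes $x$ from the
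stack for good, so $(x,y)$ is the last view with top $x$. Otherwise the next
move consumes $y$ or the parse ends, so $(x,y)$ is the last view with head $y$.
Hence at most one value is prescribed for each $f(x)$ and each $g(y)$. \qed
\end{proof}

\begin{proposition}\label{prop:a2f}
For every FA $\mathcal A$ over $(\Sigma,M)$ there is a MSO$_{\Sigma,M}$ sentence
$\varphi$ such that $L(\varphi)=L(\mathcal A)$.
\end{proposition}

\begin{proof}
We use some first-order abbreviations: the positions $0$, $1$, $y+1$ and
$e=n+1$; the formula $\Arc(x,y):=(y=x+1)\lor x\avv y$; the equations $w=w_{xy}$
and $z=z_{xy}$; and $x\circ y:=\bigvee_{M_{a,b}=\circ}(a(x)\land b(y))$, where
$\#(x)$ stands for $\bigwedge_{a\in\Sigma}\neg a(x)$.

The maps $f$ and $g$ are represented by the sets $X_q=f^{-1}(q)$ and
$Y_q=g^{-1}(q)$, for $q\in Q$. Let $\varphi_0$ say that every position belongs
to exactly one $X_q$ and to exactly one $Y_q$. Then $\rho(x,y)=q$ is expressed
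by
\[
\St_q(x,y):=(x\gtrdot y\land x\in X_q)\lor(\neg(x\gtrdot y)\land y\in Y_q).
\]
Conditions (R1), (R2) and (R3) become
\begin{align*}
\varphi_1:={}&\bigvee_{p\in I,\ q\in F}\big(\St_p(0,1)\land\St_q(0,e)\big),\\
\varphi_2:={}&\forall x,y\ \Big(\Arc(x,y)\land(x\lessdot y\lor x\doteq y)
  \Rightarrow\\
 &\qquad\bigvee_{q,a,\ r\in\dpush(q,a)}
  \big(a(y)\land\St_q(x,y)\land\St_r(y,y+1)\big)\Big),\\
\varphi_3:={}&\forall x,z,w,y\ \Big(x\avv y\land w=w_{xy}\land z=z_{xy}
  \Rightarrow\\
 &\qquad\bigvee_{q,p,\ r\in\dflush(q,p)}
  \big(\St_q(w,y)\land\St_p(x,z)\land\St_r(x,y)\big)\Big),
\end{align*}
and we take
\[
\varphi:=\exists (X_q,Y_q)_{q\in Q}\,
\big(\Arc(0,e)\land\varphi_0\land\varphi_1\land\varphi_2\land\varphi_3\big).
\]
An incompatible string falsifies $\Arc(0,e)$ and is rejected by $\mathcal A$. On
a compatible string, every choice of sets satisfying $\varphi_0$ defines a map
$\rho$, and by Lemma~\ref{lem:code} every map $\rho$ is obtained in this way. So
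$\varphi$ holds iff some $\rho$ satisfies (R1)--(R3), that is, by
Lemma~\ref{lem:run}, iff the string is accepted. \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and future work}\label{sec:concl}

Since the proof uses no property of FA beyond their definition, it also reproves
several known ones. Applying Proposition~\ref{prop:a2f} and then
Proposition~\ref{prop:f2a} determinizes a FA. Inserting a Boolean connective
between the two steps shows that the FL over $(\Sigma,M)$ are closed under
union, intersection, and complement within the compatible strings. Applying the
propositions in the opposite order shows that, on compatible strings, every
sentence is equivalent to one whose set quantifiers are all existential and in
front. All this holds for incomplete matrices and for matrices with
$\doteq$-cycles.

We have not tried to minimize the number of states, and for determinization
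alone the direct construction of~\cite{LMP10} is more economical. It would be
interesting to see how far the same encodings simplify the logic
characterizations of operator precedence $\omega$-languages~\cite{LMPP15}, where
some cells are never flushed and finite bracketed words no longer suffice.

\end{document}
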